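\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{prop}[them]{Proposition}
\newtheorem{coro}[them]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}

\newcommand{\en}{\operatorname{End}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ig}{\operatorname{IG}}
\newcommand{\eq}{\operatorname{Eq}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ol}{\overline}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Free idempotent generated semigroups]{Free idempotent generated semigroups over independence algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the biordered set of idempotents of the endomorphism monoid of an independence algebra $A$. We determine the maximal subgroups of the free idempotent generated semigroup $\ig(E)$, with no restriction on $A$ or on its rank, which may be infinite.

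The \emph{corank} of $\e\in E$ is the number of generators that must be added to $\im\e$ to generate $A$. In corank $0$ the maximal subgroup is trivial and in corank $1$ it is free. We show that in every other corank it is isomorphic to the corresponding maximal subgroup of the semigroup $\gen{E}\subseteq\en A$, and we identify this group. If $\e$ has finite rank, it is $\aut(\im\e)$. This extends the theorem of Dandan, Dolinka and Gould on free $G$-acts of finite rank. For $n\times n$ matrices over a division ring $Q$ it gives $GL_r(Q)$ in every rank $r\leq n-2$, solving a problem of Dolinka and Gray, who obtained the range $r<n/3$. When $Q$ is finite, it follows that the word problem of $\ig(E)$ is decidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a semigroup with set of idempotents $E$, and write $\gen{E}$ for the subsemigroup that they generate. For the most familiar monoids of maps, $\gen{E}$ is well understood. Howie \cite{Howie} described it for full transformation monoids, and Fountain and Lewin \cite{FL1,FL2} studied it for endomorphism monoids of independence algebras. These algebras include sets, vector spaces over division rings, affine spaces and free $G$-acts over a group $G$.

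A pair $e,f\in E$ is \emph{basic} if one of $ef,fe$ belongs to $\{e,f\}$; both products are then idempotent. The products of basic pairs make $E$ a \emph{biordered set} in the sense of Nambooripad \cite{Nam} (see also \cite{Eas}). They are also the defining relations of the \emph{free idempotent generated semigroup}
\[\ig(E)=\langle\,\ol{e}\ \ (e\in E)\ :\ \ol{e}\,\ol{f}=\ol{ef}\ \ (e,f\text{ a basic pair})\,\rangle .\]
The maximal subgroups of $\ig(E)$ were long expected to be free. Brittenham, Margolis and Meakin \cite{BMM1} published the first counterexample, and Gray and Ru\v{s}kuc \cite{GR1} then proved that every group occurs. Attention turned to computing these groups for natural semigroups $S$, and to comparing them with the maximal subgroups of $S$ itself.

For an idempotent of rank $r\leq n-2$, the two groups are known to agree in the full transformation monoid $\mathcal{T}_n$ \cite{GR2} and in the partial transformation monoid $\mathcal{PT}_n$ \cite{Dol}. Dandan, Dolinka and Gould \cite{DDG1} proved the same for the endomorphism monoid of the free $G$-act of rank $n$, where the group is $G\wr\mathcal{S}_r$. Less was known for other independence algebras. For the monoid $M_n(Q)$ of matrices over a division ring, agreement was proved for $r=1$, $n\geq3$ in \cite{BMM2}, and for $r<n/3$ by Dolinka and Gray \cite{DG}, who left the higher ranks open. It is asked in \cite{DDG2} whether, for finite $Q$, the groups in ranks $r\leq n-2$ are at least finite. For a general independence algebra of finite rank $n\geq 3$ without constants, Gould and Yang \cite{GY} settled the case $r=1$.

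In this article we treat every idempotent endomorphism $\e$ of every independence algebra $A$. We prove that if $\im\e$ has corank at least $2$ in $A$, then the maximal subgroup of $\ig(E)$ at $\ol{\e}$ maps isomorphically onto that of $\gen{E}$ at $\e$. The latter is all of $\aut(\im\e)$ when the rank of $\e$ is finite or does not exceed its corank, and it is an explicitly described subgroup otherwise (Theorem~\ref{thm:main}). The bound on the corank cannot be lowered. Our proof uses neither presentations of the groups concerned nor the classification of independence algebras.

Section~\ref{sec:prelim} contains three lemmas on independence algebras. In Section~\ref{sec:complex} we reduce the problem to the simple connectivity of a simplicial complex, adapting the covering space criterion of \cite{BMM2}. Section~\ref{sec:finite} completes the proof for idempotents of finite rank (Theorem~\ref{thm:finite}). Idempotents of infinite rank are dealt with in Sections~\ref{sec:infcorank} and~\ref{sec:arbitrary}, and the main theorem and its consequences are given in Section~\ref{sec:main}.

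\section{Preliminaries: maximal subgroups and independence algebras}\label{sec:prelim}

Maps are written on the right and composed from left to right. The maximal subgroup $H_e$ of a semigroup $S$ at an idempotent $e$ is the group of units of $eSe$. We write $\bphi:\ig(E)\to S$ for the morphism given by $\ol{e}\bphi=e$. The following standard fact comes from \cite{FG,Nam,Eas}; see \cite[Proposition~1]{DG}.

\begin{prop}\label{prop:onto}
For each $e\in E$, the morphism $\bphi$ maps $H_{\ol{e}}$ onto the maximal subgroup of $\gen{E}$ with identity $e$.
\end{prop}

Let $A$ be a non-empty algebra. We write $\gen{X,Y,\ldots}$ for the subalgebra generated by the listed subsets and elements. The subalgebra $\gen{\varnothing}$ of \emph{constants} is generated by the nullary operations, and is empty if there are none. A family of elements is \emph{independent over} a subalgebra $D$ if none of its members lies in the subalgebra generated by $D$ and the other members. If, together with $D$, it generates $B$, then it is a \emph{basis of $B$ over $D$}. We omit `over $D$' when $D=\gen{\varnothing}$.

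We call $A$ an \emph{independence algebra} if it has the exchange property
\[a\in\gen{X,b}\setminus\gen{X}\ \Longrightarrow\ b\in\gen{X,a},\]
and every map from a basis of $A$ into $A$ extends to an endomorphism. From now on $A$ is such an algebra and $E$ is the set of idempotents of $\en A$. We use freely the following elementary consequences of the definition, for which \cite{Gou} is a general reference.

\begin{enumerate}
\item[(I1)] Let $D\subseteq B\subseteq C$ be subalgebras. Every family in $B$ independent over $D$ extends to a basis of $B$ over $D$, and every set generating $B$ together with $D$ contains one. All such bases have the same cardinality $[B:D]$, and $[C:D]=[C:B]+[B:D]$. A well-ordered family is independent over $D$ if each member lies outside the subalgebra generated by $D$ and its predecessors.
\item[(I2)] Let $Y$ be independent over $D$. For $a\in\gen{D,Y}$ there is a least subset $Y'\subseteq Y$ with $a\in\gen{D,Y'}$. For any $T\subseteq A$, at most $|T|$ members of $Y$ lie in $\gen{D,T}$.
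\item[(I3)] Let $Y$ be independent over $D$ and let $B$ be a non-empty subalgebra. A morphism $D\to B$ and a map $Y\to B$ have a common extension to a morphism $A\to B$. This is injective on $\gen{D,Y}$ if and only if it is injective on $D$ and carries $Y$ to a family independent over the image of $D$.
\end{enumerate}

The \emph{rank} of a subalgebra $B$ is $[B:\gen{\varnothing}]$ and its \emph{corank} is $[A:B]$. The rank and corank of an endomorphism are those of its image.

\begin{lem}\label{lem:inv}
Let $\theta\in E$, suppose that $A=\gen{A\theta,Z}$, and put $C=\gen{Z,Z\theta}$. Then $\gen{C,a}=\gen{C,a\theta}$ for all $a\in A$.
\end{lem}

\begin{proof}
As $C\theta\subseteq C$, we may assume that $a\notin C$. Any $\eta\in\en A$ that agrees with $\theta$ on $C$ satisfies $\theta\eta=\eta$, since the two sides agree on $A\theta$ and on $Z$.

If $a\theta\in C$, choose such an $\eta$ fixing $a$. If $a\theta\notin\gen{C,a}$, choose such an $\eta$ fixing both $a$ and $a\theta$. In either case $a=a\eta=a\theta\eta=a\theta$, which is impossible. Thus $a\theta\in\gen{C,a}\setminus C$, and the exchange property applies.
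\end{proof}

\begin{lem}\label{lem:modular}
If $U,V$ are subalgebras with $U\cap V\neq\varnothing$, then
\[[V:U\cap V]\leq[\gen{U,V}:U].\]
\end{lem}

\begin{proof}
Take $a\in U\cap V$ and a basis $Z\subseteq V$ of $\gen{U,V}$ over $U$. Let $\theta$ send every member of $Z$ to $a$, and fix pointwise both $U$ and a basis of $A$ over $\gen{U,V}$. Then $\theta\in E$, $A=\gen{A\theta,Z}$ and $V\theta\subseteq U$. Also $C=\gen{Z,Z\theta}\subseteq V$. For $b\in V$, Lemma~\ref{lem:inv} gives first $b\theta\in\gen{C,b}\subseteq V$, so that $b\theta\in U\cap V$, and then $b\in\gen{C,b\theta}\subseteq\gen{U\cap V,Z}$. Hence $[V:U\cap V]\leq|Z|$.
\end{proof}

Let $F$ be a non-empty subalgebra. If morphisms $u:F\to A$ and $p:A\to F$ satisfy $up=1_F$, we call $p$ a \emph{retraction} of $u$, and $u$ a \emph{section} of $p$. Every section is an embedding, and by (I3) every embedding has a retraction. If $v,w$ are sections of the same $p$, then applying $p$ shows that
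\begin{equation}\label{eq:sections}
xv=yw\ \Longrightarrow\ x=y\qquad(x,y\in F).
\end{equation}

\begin{lem}\label{lem:sym}
Let $v,w:F\to A$ be sections of $p$, and let $J\subseteq F$. If $Jw$ is independent over $Fv$, then $Jv$ is independent over $Fw$. Moreover, $[A:Fv]=[A:Fw]$.
\end{lem}

\begin{proof}
Let $y\in J$ and $J'=J\setminus\{y\}$. Extend $Jw$ to a basis of $A$ over $Fv$. Let $\theta\in\en A$ send $xw$ to $xv$ for $x\in J'$, and fix $Fv$ and the other members of this basis pointwise. Then $\theta p=p$, so $t=w\theta$ is a section of $p$, with $J't=J'v$ and $yt=yw$.

Suppose that $yv\in\gen{Fw,J'v}$. Applying $\theta$ gives $yv\in Ft$. By \eqref{eq:sections} we get $yv=yt=yw$, contrary to $yw\notin Fv$. This proves the first assertion.

Now put $B=\gen{Fv,Fw}$ and choose $J$ so that $Jw$ is a basis of $B$ over $Fv$. We obtain $[B:Fv]\leq[B:Fw]$. Equality holds by symmetry, and we add $[A:B]$ to both sides.
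\end{proof}

\section{A complex for the maximal subgroups of $\ig(E)$}\label{sec:complex}

Fix $\e\in E$, with image $F$, rank $r$ and corank $c$, and put $\ol{H}=H_{\ol{\e}}$. Write $\e=\pi\iota$, where $\pi:A\to F$ is onto and $\iota:F\to A$ is the inclusion. Then $\iota\pi=1_F$, and $g\mapsto\pi g\iota$ is an isomorphism from $\aut F$ onto the maximal subgroup $H_\e$ of $\en A$.

\begin{defn}
The simplicial complex $\K$ has as vertices the embeddings $u:F\to A$ with $[A:Fu]=c$. A finite non-empty set of vertices is a simplex if its members have a common retraction. For a vertex $u$ and a subalgebra $D$ of $F$, we let $\K(u,D)$ be the full subcomplex on the vertices that agree with $u$ on $D$.
\end{defn}

By Lemma~\ref{lem:sym}, an embedding that shares a retraction with a vertex is itself a vertex. For matrices, $\K$ is a simplicial substitute for the cover of the Graham--Houghton complex constructed in \cite{BMM2}.

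A \emph{path} is a sequence $(v_0,\ldots,v_k)$ of vertices in which each $\{v_{j-1},v_j\}$ is a simplex. \emph{Homotopy} of paths is the equivalence generated by replacing a segment $(u,u)$ by $(u)$, and a segment $(u,v,w)$ by $(u,w)$ when $\{u,v,w\}$ is a simplex. A complex is \emph{simply connected} if it is connected and every closed path is null-homotopic. Whether a closed path is null-homotopic does not depend on its starting point, so closed paths may be read cyclically.

If $p$ is a retraction of $u$, then $pu\in E$. The defining relations of $\ig(E)$ give
\begin{equation}\label{eq:basic}
\ol{pu}\;\ol{pv}=\ol{pv},\qquad \ol{pu}\;\ol{qu}=\ol{pu}
\end{equation}
whenever $up=vp=uq=1_F$. The next lemma is a form of the observation that rectangular bands are singular squares, which was made for matrices in \cite{BMM2} and for free $G$-acts in \cite{DDG1}.

\begin{lem}\label{lem:square}
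If $p$ and $q$ are both common retractions of $u$ and $v$, then $\ol{qu}\;\ol{pv}=\ol{qv}$.
\end{lem}

\begin{proof}
The morphisms $p$ and $q$ agree on $B=\gen{Fu,Fv}$. Let $\theta$ fix $B$ pointwise and send each member $y$ of a basis of $A$ over $B$ to $yqu$. Then $\theta\in E$ and $\theta p=q$. Since $(qu)\theta=qu$ and $(pv)\theta=pv$, both $qu$ and $pv$ form basic pairs with $\theta$. Hence
\[\ol{qu}\;\ol{pv}=\ol{qu}\;\ol{\theta}\;\ol{pv}=\ol{qu}\;\ol{qv}=\ol{qv}.\qedhere\]
\end{proof}

Let $\gamma=(v_0,\ldots,v_k)$ be a path with $v_0=\iota$. Put $p_0=\pi$, choose a common retraction $p_j$ of $v_{j-1}$ and $v_j$ for $1\leq j\leq k$, and set
\[\bh(\gamma)=\ol{p_0v_0}\;\ol{p_1v_1}\cdots\ol{p_kv_k}\in\ig(E).\]

\begin{lem}\label{lem:paths}
\begin{enumerate}
\item[(i)] The element $\bh(\gamma)$ depends only on the homotopy class of $\gamma$, and $\bh(\gamma)\bphi=\pi v_k$.
\item[(ii)] Let $f_1,\ldots,f_k\in E$, put $v_j=\iota f_1\cdots f_j$, and suppose that $v_k$ is injective. Then $\gamma=(\iota,v_1,\ldots,v_k)$ is a path and $\bh(\gamma)=\ol{\e}\,\ol{f_1}\cdots\ol{f_k}$.
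\end{enumerate}
\end{lem}

\begin{proof}
(i) If $q$ is another common retraction of $v_{j-1}$ and $v_j$, then \eqref{eq:basic} and Lemma~\ref{lem:square} give
\[\ol{p_{j-1}v_{j-1}}\;\ol{p_jv_j}=\ol{p_{j-1}v_{j-1}}\;\ol{qv_{j-1}}\;\ol{p_jv_j}=\ol{p_{j-1}v_{j-1}}\;\ol{qv_j}.\]
So the choice of the $p_j$ is immaterial. In particular, we may use a single retraction on a segment that lies in a simplex, and invariance under homotopy follows from \eqref{eq:basic}. The formula for $\bh(\gamma)\bphi$ holds because $v_{j-1}p_j=1_F$.

(ii) This follows the idea of FitzGerald \cite{FG}. Each $v_j$ is injective, and so has a retraction $t_j$. Put $p_j=f_jt_j$. As $v_{j-1}f_j=v_j=v_jf_j$, the morphism $p_j$ is a retraction of both $v_{j-1}$ and $v_j$. Thus $\gamma$ is a path. The pair $f_j,\,p_jv_{j-1}$ is basic, since $f_jp_j=p_j$. Therefore
\[\ol{p_{j-1}v_{j-1}}\;\ol{f_j}=\ol{p_{j-1}v_{j-1}}\;\ol{p_jv_{j-1}}\;\ol{f_j}=\ol{p_{j-1}v_{j-1}}\;\ol{p_jv_j},\]
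and the result follows by induction on $k$.
\end{proof}

Let $\Gamma$ be the set of $g\in\aut F$ for which $g\iota$ lies in the same component of $\K$ as $\iota$. This is a subgroup, because $u\mapsto gu$ is an automorphism of $\K$ for every $g\in\aut F$.

\begin{prop}\label{prop:criterion}
We have $\ol{H}\bphi=\pi\Gamma\iota$. If the component of $\iota$ in $\K$ is simply connected, then $\bphi$ is injective on $\ol{H}$.
\end{prop}

\begin{proof}
Let $h\in\ol{H}$, with $h\bphi=\pi g\iota$. We can write $h=\ol{\e}\,\ol{f_1}\cdots\ol{f_k}$, and then $\iota f_1\cdots f_k=g\iota$. By Lemma~\ref{lem:paths}(ii), $h=\bh(\gamma)$ for a path $\gamma$ from $\iota$ to $g\iota$, so $g\in\Gamma$. If $g=1_F$ and the component is simply connected, then $\gamma$ is null-homotopic and $h=\ol{\e}$.

Conversely, Lemma~\ref{lem:paths}(i) shows that the group $\pi\Gamma\iota$ lies in $\gen{E}$. By Proposition~\ref{prop:onto}, it lies in $\ol{H}\bphi$.
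\end{proof}

We can now outline the rest of the proof. Let $\kappa$ be the least infinite cardinal greater than $c$, and call a subalgebra $D$ of $F$ \emph{large} if $[F:D]<\kappa$. We shall show that for $c\geq2$ and large $D$ the complex $\K(u,D)$ is simply connected. This is done in Section~\ref{sec:finite} for finite $[F:D]$ and in Section~\ref{sec:infcorank} for infinite $c$. If $r<\kappa$ we may take $D=\gen{\varnothing}$, and then $\K(u,D)=\K$. If $r\geq\kappa$, we show in Section~\ref{sec:arbitrary} that every closed path can be deformed into some $\K(u,D)$ with $D$ large.

\section{The result for finite $r$}\label{sec:finite}

We move the images of the generators of $F$ one at a time. When $A$ is a finite set, these moves form the $1$-skeleton of the deleted product of a simplex, whose connectivity was determined by B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}. The argument below needs only the exchange property to construct its moves.

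\begin{prop}\label{prop:finite}
Suppose that $m=[F:D]$ is finite. Then $\K(u,D)$ is connected if $c\geq1$, and simply connected if $c\geq2$.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=0$ the complex is a single vertex. Let $m\geq1$, and let $x_1,\ldots,x_m$ be a basis of $F$ over $D$. By (I3), the vertices $v$ of $\K(u,D)$ correspond to the $m$-tuples $(x_1v,\ldots,x_mv)$ that are independent over $Du$. The condition on the corank is automatic, as $[A:Du]=m+c$ and $m$ is finite.

For $b\notin Fv$, let $v[i\mapsto b]$ be the vertex obtained by replacing the $i$th entry of $v$ by $b$. Sending $b$ to $x_i$ gives a common retraction of $v$ and $v[i\mapsto b]$. We call the edge between them \emph{elementary}; this notion is symmetric in its two ends. In the same way, sending $b$ to $x_i$ and $b'$ to $x_j$ proves the following, in which $i=j$ is allowed.
\begin{enumerate}
\item[$(*)$] If $b,b'$ are independent over $Fv$, then $v$, $v[i\mapsto b]$, $v[j\mapsto b']$ and $v[i\mapsto b][j\mapsto b']$ lie in a simplex.
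\end{enumerate}

Every edge $(v,w)$ is homotopic to a path of elementary edges. Indeed, let $p$ be a common retraction, and change the entries of $v$ into those of $w$ one by one. Each intermediate tuple defines a section of $p$, so the resulting path lies in a simplex. If consecutive terms $t,t'$ differ in the $i$th entry, then $x_it'\notin Ft$ by \eqref{eq:sections}, and so their edge is elementary.

Put $a=x_mu$ and $\K'=\K(u,\gen{D,x_m})$. Call a vertex $v$ \emph{clear} if $a\notin Fv$. If $v$ is not clear, let $S(v)$ be the least set of indices such that $a\in\gen{Du,\{x_iv:i\in S(v)\}}$. It is non-empty, since $a\notin Du$. For $b\notin Fv$, fact (I2) applied to $x_1v,\ldots,x_mv,b$ shows that
\begin{equation}\label{eq:clear}
v[i\mapsto b]\text{ is clear if and only if }i\in S(v),
\end{equation}
and that $S(v[i\mapsto b])=S(v)$ when $i\notin S(v)$.

If $c\geq1$, it follows that each vertex is clear or adjacent to a clear vertex. A clear vertex $v$ is adjacent to $v[m\mapsto a]\in\K'$, and $\K'$ is connected by induction. Hence $\K(u,D)$ is connected.

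Now let $c\geq2$, and consider a closed path of elementary edges. We deform it into $\K'$ in four steps, deleting immediate repetitions of vertices as they arise. Each replacement is justified by $(*)$.

\medskip
\noindent\emph{Step 1: every edge has a clear end.} Suppose that neither end of an edge $(v,w)$ is clear, where $w=v[k\mapsto b]$. Then $k\notin S(v)=S(w)$. Choose $i\in S(v)$ and, using $c\geq2$, an element $b'\notin\gen{Fv,b}$. Replace the edge by
\[(v,\ v[i\mapsto b'],\ w[i\mapsto b'],\ w).\]
The three new edges are elementary, and the two new vertices are clear by \eqref{eq:clear}.

\medskip
\noindent\emph{Step 2: every vertex is clear.} Let $v$ be a vertex of the path that is not clear. Its neighbours $v[i\mapsto b]$ and $v[j\mapsto b']$ are clear, so $i,j\in S(v)$.

If $b,b'$ are independent over $Fv$, replace $v$ by $t=v[i\mapsto b][j\mapsto b']$. The entries of $t$ come from the independent family $x_1v,\ldots,x_mv,b,b'$ and do not include $x_iv$, so $t$ is clear by (I2). Each of the two neighbours either equals $t$ or is joined to it by an elementary edge.

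Otherwise $\gen{Fv,b}=\gen{Fv,b'}$. Choose $b''$ outside this subalgebra and replace $v$ by $(v,v[i\mapsto b''],v)$. The preceding case now applies to both occurrences of $v$.

\medskip
\noindent\emph{Step 3: every edge $(v,w)$ satisfies $a\notin\gen{Fv,Fw}$.} Suppose that $w=v[k\mapsto b]$ and $a\in B=\gen{Fv,Fw}$. We have $[B:Fv]=[B:Fw]=1$, and $v,w$ are clear, so $B=\gen{Fv,a}=\gen{Fw,a}$. Choose $b'\notin B$, and replace the edge by $(v,t,w)$, where $t=v[k\mapsto b']=w[k\mapsto b']$. By the exchange property, $a$ lies in neither $\gen{Fv,b'}$ nor $\gen{Fw,b'}$. So both new edges are elementary and have the required property.

\medskip
\noindent\emph{Step 4: moving into $\K'$.} For each edge $(v,w)$, with $w=v[k\mapsto b]$, the elements $b,a$ are now independent over $Fv$. Hence $v$, $w$, $v[m\mapsto a]$ and $w[m\mapsto a]$ lie in a simplex. Our closed path is therefore freely homotopic to the one obtained by replacing each vertex $v$ by $v[m\mapsto a]$. That path lies in $\K'$, and is null-homotopic by induction.
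\end{proof}

Taking $D=\gen{\varnothing}$ and applying Proposition~\ref{prop:criterion}, we obtain our first main result.

\begin{them}\label{thm:finite}
If $\e$ has finite rank and corank at least $2$, then $\bphi$ restricts to an isomorphism from $\ol{H}$ onto $H_\e\cong\aut F$.
\end{them}

\section{Infinite corank}\label{sec:infcorank}

In this section $c$ is infinite, $u$ is a vertex, and $D$ is a large subalgebra of $F$ with a basis $X$ of $F$ over $D$. Thus $|X|\leq c$ and $[A:Du]=c$. Changing one entry at a time no longer suffices, and we use a general position argument instead. A related device appears in the work of Szymik and Wahl \cite{SW} on Cantor algebras.

\begin{lem}\label{lem:halve}
For each edge $(v,w)$ of $\K(u,D)$ there is a simplex $\{v,t,w\}$ of $\K(u,D)$ such that $\gen{Fv,Ft}$ and $\gen{Ft,Fw}$ both have corank $c$.
\end{lem}

\begin{proof}
Let $p$ be a common retraction of $v,w$, and put $B=\gen{Fv,Fw}$. If $[A:B]=c$, take $t=v$. Otherwise $[B:Fv]=c$. Choose $J\subseteq F$ such that $Jw$ is a basis of $B$ over $Fv$, and partition $J$ into sets $J_1,J_2$ of cardinality $c$.

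Let $\theta$ send $xw$ to $xv$ for $x\in J_2$, and fix pointwise $Fv$, $J_1w$ and a basis of $A$ over $B$. Then $\theta\in E$ and $\theta p=p$, so $t=w\theta$ is a section of $p$. It agrees with $w$ on $D$, because $Dw=Dv\subseteq Fv$.

We have $\gen{Fv,Ft}\subseteq\gen{Fv,J_1w}$, and $J_2w$ is independent over the latter subalgebra. Lemma~\ref{lem:inv}, with $Z=J_2w$, gives $\gen{Ft,Fw}\subseteq\gen{Fw,J_2v}$, and $J_1v$ is independent over the latter by Lemma~\ref{lem:sym}. Both coranks are therefore at least $c$, and neither can exceed $[A:Du]=c$.
\end{proof}

\begin{lem}\label{lem:generic}
Let $B_1,\ldots,B_k$ be subalgebras of corank $c$ containing $Du$. There are vertices $z_1,\ldots,z_k$ of $\K(u,D)$ such that, for every non-empty $I\subseteq\{1,\ldots,k\}$, the family $(xz_i)_{x\in X,\,i\in I}$ is independent over $\bigcap_{i\in I}B_i$.
\end{lem}

\begin{proof}
Regard $c$ as an initial ordinal and order $c\times\{1,\ldots,k\}$ lexicographically. Choose elements $y_{\alpha,i}$ recursively so that $y_{\alpha,i}\notin\gen{B_i,T}$, where $T$ is the set of all earlier choices. This is possible by (I2), since $|T|<c=[A:B_i]$. By (I1), the $y_{\alpha,i}$ with $i\in I$ are independent over $\bigcap_{i\in I}B_i$.

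Let $z_i$ agree with $u$ on $D$ and map $X$ injectively into $\{y_{\alpha,i}:\alpha<c\}$, leaving $c$ of these elements unused. Then $z_i$ is an embedding whose image has corank $c$.
\end{proof}

\begin{prop}\label{prop:infinite}
The complex $\K(u,D)$ is simply connected.
\end{prop}

\begin{proof}
We first make an observation. Let $p$ be a retraction of a vertex of $\K(u,D)$, and let $B$ be a subalgebra containing $Du$. Suppose that $(xz_i)_{x\in X,\,i\in I}$ is independent over $B$, for some vertices $z_i$ of $\K(u,D)$. Extending $p|_B$ by $xz_i\mapsto x$ then gives a common retraction of the $z_i$ $(i\in I)$ and of all sections of $p$ with image in $B$.

Given vertices $v,w$, apply Lemma~\ref{lem:generic} to $Fv,Fw$. By the observation, $(v,z_1,z_2,w)$ is a path. So the complex is connected.

Let $(v_0,\ldots,v_k)$ be a closed path, with subscripts read modulo $k$. By Lemma~\ref{lem:halve} we may assume that each $B_j=\gen{Fv_{j-1},Fv_j}$ has corank $c$. Choose the $z_j$ by Lemma~\ref{lem:generic}. Applying the observation to $B_j$, to $Fv_j\subseteq B_j\cap B_{j+1}$ and to $Du$, we see that
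\[\{v_{j-1},v_j,z_j\},\qquad\{v_j,z_j,z_{j+1}\},\qquad\{z_1,\ldots,z_k\}\]
are simplices. Those of the first two kinds give a free homotopy from our path to $(z_1,\ldots,z_k,z_1)$, which lies in the third.
\end{proof}

Propositions~\ref{prop:finite} and~\ref{prop:infinite} combine to give the following, for finite or infinite $c$.

\begin{coro}\label{coro:large}
If $D$ is large, then $\K(u,D)$ is connected for $c\geq1$ and simply connected for $c\geq2$.
\end{coro}

\section{Idempotents of arbitrary rank}\label{sec:arbitrary}

Throughout this section $c\geq2$ and $r\geq\kappa$. Every large subalgebra of $F$ therefore has infinite rank. The remaining difficulty is that two large subalgebras may be disjoint, as parallel hyperplanes of an affine space are. We overcome it by deforming a path until all its vertices agree at one point.

For vertices $v,w$, let $\eq(v,w)$ be the subalgebra $\{x\in F:xv=xw\}$.

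\begin{lem}\label{lem:eq}
\begin{enumerate}
\item[(i)] If finitely many large subalgebras have a common element, then their intersection is large.
\item[(ii)] If $\{v,w\}$ is a simplex and $\eq(v,w)\neq\varnothing$, then $\eq(v,w)$ is large.
\item[(iii)] Every path is homotopic to one in which $\eq(v,w)$ is large for each edge $(v,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $D\cap D'\neq\varnothing$, then $[F:D\cap D']\leq[F:D]+[F:D']$ by Lemma~\ref{lem:modular}. Now use induction.

(ii) By \eqref{eq:sections}, $v$ maps $\eq(v,w)$ onto $Fv\cap Fw$. Lemma~\ref{lem:modular} gives
\[[F:\eq(v,w)]=[Fv:Fv\cap Fw]\leq[A:Fw]=c.\]

(iii) Let $v,w$ be sections of $p$. Let $t:F\to A$ agree with $v$ on one member of a basis of $F$, and with $w$ on all the others. Then $t$ is a section of $p$, so $(v,w)$ is homotopic to $(v,t,w)$. Part (ii) applies to both new edges.
\end{proof}

\begin{lem}\label{lem:pin}
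Let $\gamma$ be a path from $v$ to $w$, and suppose that $ev=ew$ for some $e\in F\setminus\gen{\varnothing}$. Then $\gamma$ is homotopic to a path in $\K(v,D)$, for some large $D$.
\end{lem}

\begin{proof}
Put $a=ev$, so that $a\notin\gen{\varnothing}$. By Lemma~\ref{lem:eq}(iii) we may assume that $\gamma=(v_0,\ldots,v_k)$, where $k\geq1$ and each $Q_j=\eq(v_{j-1},v_j)$ is large.

Let $P$ be the subalgebra of $F$ generated by the preimages of $a$ under $v_0,\ldots,v_k$. It has finite rank and contains $e$. As each $Q_j$ has infinite rank, we can choose elements $d_j\in Q_j$ $(1\leq j\leq k)$ that are independent over $P$. Extend them to a basis $Y$ of $F$ over $P$, and put $C=\gen{Y}$. Then $m=[F:C]$ is finite, and $C\cap P=\gen{\varnothing}$ by (I2). Consequently $e\notin C$, and $a\notin Cv_j$ for every $j$.

Extend $e$ to a basis of $F$ over $C$, and extend $a$ to an $m$-tuple independent over $Cv_j$. This gives a vertex $z_j$ of $\K(v_j,C)$ with $ez_j=a$. By Corollary~\ref{coro:large} there is a path $\delta_j$ from $v_j$ to $z_j$ in $\K(v_j,C)$. For $j=0$ and $j=k$ we take $z_j=v_j$, with $\delta_j$ trivial.

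For $1\leq j\leq k$, the subalgebra $D_j=C\cap Q_j$ is large by Lemma~\ref{lem:eq}(i), since $d_j\in D_j$. The vertices $z_{j-1}$ and $z_j$ agree on the large subalgebra $\gen{D_j,e}$, so they are joined by a path $\gamma_j$ in $\K(z_j,\gen{D_j,e})$. The edge $(v_{j-1},v_j)$ and the paths $\delta_{j-1},\gamma_j,\delta_j$ all lie in $\K(v_j,D_j)$, which is simply connected. Hence this edge is homotopic to $\delta_{j-1}\gamma_j\delta_j^{-1}$, and $\gamma$ is homotopic to $\gamma'=\gamma_1\cdots\gamma_k$.

Every vertex of $\gamma'$ sends $e$ to $a$. For each edge $(t,t')$ of $\gamma'$, the subalgebra $\eq(t,t')$ therefore contains $e$, and is large by Lemma~\ref{lem:eq}(ii). The intersection $D$ of these subalgebras is large by Lemma~\ref{lem:eq}(i), and $\gamma'$ lies in $\K(v,D)$.
\end{proof}

For any $r$, let $\aut_\kappa F$ denote the subgroup of $\aut F$ generated by the automorphisms that fix some large subalgebra pointwise. If $r<\kappa$, this is all of $\aut F$.

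\begin{prop}\label{prop:arbitrary}
Every component of $\K$ is simply connected, and $\Gamma=\aut_\kappa F$.
\end{prop}

\begin{proof}
Fix $e\in F\setminus\gen{\varnothing}$. Lemma~\ref{lem:pin} applies to every closed path, which is thus null-homotopic by Corollary~\ref{coro:large}.

If $g\in\aut F$ fixes a large $D$ pointwise, then $g\iota$ lies in the connected complex $\K(\iota,D)$. Hence $\aut_\kappa F\subseteq\Gamma$.

Conversely, let $g\in\Gamma$. Choose an automorphism of $\gen{e,eg}$ taking $eg$ to $e$, and extend it to $g'\in\aut F$ by fixing a basis of $F$ over $\gen{e,eg}$. This basis generates a large subalgebra, so $g'\in\aut_\kappa F$. Now $gg'$ lies in $\Gamma$ and fixes $e$. By Lemma~\ref{lem:pin}, applied to a path from $\iota$ to $gg'\iota$, it fixes a large subalgebra pointwise. Thus $gg'$, and with it $g$, belongs to $\aut_\kappa F$.
\end{proof}

\section{The main theorem}\label{sec:main}

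It remains to consider corank $1$, where the argument is the familiar one from the finite rank cases. An \emph{$E$-square} is a quadruple of idempotents with $e\mathrel{\mathcal{R}}f\mathrel{\mathcal{L}}g\mathrel{\mathcal{R}}h\mathrel{\mathcal{L}}e$, where $\mathcal{R}$ and $\mathcal{L}$ are Green's relations. The \emph{Graham--Houghton complex} has a vertex for each $\mathcal{R}$-class and each $\mathcal{L}$-class of $E$, and an edge for each idempotent, joining its two classes. Its $2$-cells are attached along the singular $E$-squares with four distinct entries. We need only two facts, which apply because $\en A$ is regular: $\ol{H}$ is the fundamental group of the component containing $\e$, and every singular square is a rectangular band (see \cite{BMM1} and \cite[Section~2]{BMM2}).

\begin{lem}\label{lem:free}
If $c=1$, then $\ol{H}$ is free.
\end{lem}

\begin{proof}
Two $\mathcal{L}$-related idempotents have the same image. If $e,f\in E$ are $\mathcal{R}$-related, then the restrictions of $e$ and $f$ to $Ae$ are both sections of $e:A\to Ae$, with images $Ae$ and $Af$. By Lemma~\ref{lem:sym}, all idempotents in the component of $\e$ therefore have corank $1$.

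Suppose that an $E$-square $(e,f,g,h)$ in this component is a rectangular band with $e\neq f$. The subalgebras $Ae$ and $Af$ are distinct and of corank $1$, so together they generate $A$. Since $eh=e=ee$ and $fh=e=fe$, the maps $h$ and $e$ agree on both, whence $h=e$. So the component has no $2$-cells, and its fundamental group is free.
\end{proof}

\begin{them}\label{thm:main}
Let $A$ be any independence algebra and let $E$ be the biordered set of idempotents of $\en A$. Let $\e\in E$ have image $F$, rank $r$ and corank $c$, and let $\ol{H}$ be the maximal subgroup of $\ig(E)$ containing $\ol{\e}$.
\begin{enumerate}
\item[(i)] If $c=0$, then $\ol{H}$ is trivial.
\item[(ii)] If $c=1$, then $\ol{H}$ is free.
\item[(iii)] If $c\geq2$, then $\bphi$ maps $\ol{H}$ isomorphically onto the maximal subgroup of $\gen{E}$ containing $\e$. This group is isomorphic to $\aut_\kappa F$, where $\kappa$ is the least infinite cardinal greater than $c$. In particular, if $r$ is finite or $r\leq c$, then $\ol{H}\cong H_\e\cong\aut F$.
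\end{enumerate}
\end{them}

\begin{proof}
If $c=0$, then $\e$ is the identity. A product of idempotents is injective only if every factor is the identity, which gives (i). Part (ii) is Lemma~\ref{lem:free}.

Let $c\geq2$. If $r<\kappa$, then $\K=\K(\iota,\gen{\varnothing})$ is simply connected by Corollary~\ref{coro:large}, and so $\Gamma=\aut F=\aut_\kappa F$. If $r\geq\kappa$, then Proposition~\ref{prop:arbitrary} applies. In both cases, Propositions~\ref{prop:criterion} and~\ref{prop:onto} give (iii).
\end{proof}

The conclusion of (iii) fails in general for $c=1$. For the rank $1$ idempotents of $M_2(\mathbb{F}_2)$, the Graham--Houghton component is a hexagon, so $\ol{H}\cong\mathbb{Z}$ while $H_\e$ is trivial.

Taking $A$ to be a vector space, we solve the problem left open in \cite{DG}.

\begin{coro}\label{coro:linear}
Let $Q$ be a division ring and let $E$ be the biordered set of idempotents of $M_n(Q)$. If $\e\in E$ has rank $r\leq n-2$, then the maximal subgroup of $\ig(E)$ containing $\ol{\e}$ is isomorphic to $GL_r(Q)$.
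\end{coro}

For a vector space of infinite dimension and $c\geq2$, the theorem gives the group of all $g\in GL(F)$ such that $g-1$ has rank less than $\kappa$.

By \cite[Theorem~6.1]{DDG2}, if $E$ is finite and the maximal subgroups of $\ig(E)$ in all non-maximal $\mathcal{D}$-classes are finite, then $\ig(E)$ has decidable word problem. For $M_n(Q)$, the classes in question are those of rank at most $n-2$. Corollary~\ref{coro:linear} thus answers the question from \cite{DDG2} mentioned in the introduction, and yields the following.

\begin{coro}
Let $Q$ be a finite field and let $E$ be the biordered set of idempotents of $M_n(Q)$. Then $\ig(E)$ has decidable word problem, for every $n$.
\end{coro}

Finally, we return to free $G$-acts, whose subalgebras are the unions of orbits.

\begin{coro}
Let $A$ be a free $G$-act of any rank, and let $\e\in E$ have rank $r$ and corank $c\geq2$. Then $\ol{H}$ is isomorphic to the group of those automorphisms of the free $G$-act of rank $r$ that move fewer than $\kappa$ of its free generators. For finite $r$, this group is $G\wr\mathcal{S}_r$.
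\end{coro}

When $A$ has finite rank this is the main theorem of \cite{DDG1}. When $G$ is trivial it extends the theorem of \cite{GR2} to transformation monoids of infinite sets. The result of \cite{Dol} on $\mathcal{PT}_n$ is the case of Theorem~\ref{thm:finite} in which $A$ is a set of $n+1$ elements, one of which is a constant.

\end{document}
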